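# Carleman's inequality in multiply connected domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the best constant, valid for all plane domains, in Carleman's inequality between the area integral of $|f|^{2p}$ and the boundary integral of $|f|^p$. It is $1/(4\pi)$ when $p\ge2$ and $1/(4\pi(p-1))$ when $1<p<2$, and there is no such constant when $p\le1$. For $p\ge 2$ we also extend to all hyperbolic plane domains the sharp concentration inequality for Bergman spaces and, in the exact range of weights for which this is possible, the contractive Hardy–Bergman embeddings of Burbea and Kulikov. Finally, we determine what survives on finite Riemann surfaces.

## 1. Introduction

Let $\Omega$ be a simply connected plane domain with smooth boundary $b\Omega$, and let $p>0$. Carleman's inequality [6] states that a function $f$ in the Hardy space $H^p(\Omega)$ satisfies

$$\iint_\Omega |f|^{2p}\,dA\le\frac1{4\pi}\left(\int_{b\Omega}|f|^p\,ds\right)^2.\tag{1.1}$$

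When $f=1$ this is the isoperimetric inequality. The usual proofs divide out the zeroes of $f$ and extract a root, or pass to a harmonic conjugate as in [2]. These steps break down when $\Omega$ has holes, and so does the inequality: take $p=1$ and $f=1/z$ on a wide annulus. Jacobs [11] studied the case $p=1$, where the best constant depends on the domain.

The case $p=2$ behaves differently. Using theta functions on the double, Hejhal [9] proved that the Bergman and Szegő kernels of a finitely connected domain differ by a positive kernel, $K-4\pi S^2\ge0$. (See Bell and Gustafsson [3] for a recent discussion.) Saitoh [20] deduced that (1.1) holds for $p=2$ in every connectivity. Applying this to powers of $f$ gives all even integers $p$. To our knowledge, the best constant valid in all connectivities has not been found for any other $p>1$.

The same question arises for the refinements of (1.1) in which the area integral carries a power of the Poincaré metric. On the disc, Burbea [5] proved these for integer powers. Kulikov [14] proved them in general, settling conjectures from [4] and [16]. His proof rests on the isoperimetric inequality of the hyperbolic plane, which is not available in a multiply connected domain.

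In this paper we determine the best constant in (1.1) for every $p$, and we prove the weighted refinements for $p\ge2$, with no restriction on the connectivity. The proofs use no theta functions. They depend on the fact that the argument principle always singles out one boundary curve that turns by a definite amount in the metric $|f|^p|dz|$, and one such curve is enough to prove an isoperimetric inequality.

## 2. Statement of main results

We call a domain *smoothly bounded* if it is bounded and its boundary consists of finitely many disjoint $C^\infty$ Jordan curves. An *exhaustion* of a domain $\Omega\subset\mathbb C$ is an increasing sequence of smoothly bounded domains $\Omega_j$ with $\overline{\Omega_j}\subset\Omega$ and union $\Omega$. For $f$ holomorphic on $\Omega$, put

$$\ell_p(f)=\inf\ \liminf_{j\to\infty}\int_{b\Omega_j}|f|^p\,ds,$$

where the infimum is over all exhaustions. If $\Omega$ is smoothly bounded and $f\in H^p(\Omega)$, then the integrals of $|f|^p$ over inner parallel curves tend to the integral over $b\Omega$ (see [7, Chapter 10]). Hence $\ell_p(f)\le\int_{b\Omega}|f|^p\,ds$, and the inequalities below hold with the boundary integral in place of $\ell_p(f)$. All the sharpness assertions will be proved for that larger quantity.

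**Theorem 2.1.** *Suppose that $p>1$, and let $\kappa=\min(1,p-1)$. If $f$ is holomorphic on a domain $\Omega\subset\mathbb C$, then*

$$\iint_\Omega|f|^{2p}\,dA\le\frac{\ell_p(f)^2}{4\pi\kappa}.\tag{2.1}$$

*If $p\ge2$, the constant cannot be lowered on any smoothly bounded domain. If $1<p<2$, no smaller constant is valid on all annuli. If $0<p\le1$, there is no constant valid on all smoothly bounded domains.*

Thus (1.1) holds in every connectivity if and only if $p\ge2$.

Now suppose that $\Omega$ is hyperbolic. Let $\rho$ denote its Poincaré density, normalized to be $1/(1-|z|^2)$ on the unit disc, and let $d\mu=\rho^2dA$. The next theorem limits the amount of mass that a holomorphic function can put on a set of given hyperbolic area. Inequalities of this kind on the disc are due to Ramos and Tilli [19] and to Kulikov [14], following the work of Nicola and Tilli [18] on the Fock space.

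**Theorem 2.2.** *Suppose that $p\ge2$ and that $f$ is holomorphic on a hyperbolic domain $\Omega\subset\mathbb C$. If $E\subset\Omega$ is measurable and $0<\mu(E)<\infty$, then*

$$\iint_E|f|^{2p}\,dA\le\frac{\mu(E)}{\pi+\mu(E)}\iint_\Omega|f|^{2p}\,dA.\tag{2.2}$$

The weighted forms of Carleman's inequality follow from these two theorems.

**Theorem 2.3.** *Suppose that $p\ge2$ and $\alpha\ge2$. If $f$ is holomorphic on a hyperbolic domain $\Omega\subset\mathbb C$, then*

$$\left(\frac{\alpha-1}{\pi}\iint_\Omega|f|^{p\alpha}\rho^{2-\alpha}\,dA\right)^{1/\alpha}\le\left(\frac1\pi\iint_\Omega|f|^{2p}\,dA\right)^{1/2}\le\frac{\ell_p(f)}{2\pi}.\tag{2.3}$$

*Both inequalities are sharp on every smoothly bounded domain. If $1<\alpha<2$, then the left side is not bounded by $C\ell_p(f)$ for any constant $C$ independent of the domain.*

On the disc, the left side of (2.3) is at most the right side for every $\alpha>1$ by [14]. The restriction to $\alpha\ge2$ is therefore caused by the holes.

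Theorem 2.3 extends the diagonal case of Hejhal's inequality to higher powers of the Szegő kernel. Let $\Omega$ be smoothly bounded, and let $S(z,w)$ be the reproducing kernel of $H^2(\Omega)$ with respect to arc length. Let $K_\alpha(z,w)$ be the reproducing kernel for holomorphic functions with the norm

$$\|F\|_\alpha^2=\frac{\alpha-1}{\pi}\iint_\Omega|F|^2\rho^{2-\alpha}\,dA.$$

**Corollary 2.4.** *If $\alpha\ge2$ is an integer, then $K_\alpha(a,a)\ge(2\pi S(a,a))^\alpha$ for all $a\in\Omega$.*

These results all depend on an isoperimetric inequality for conformal metrics $e^\varphi|dz|$. Let $G$ be a bounded domain whose boundary consists of finitely many disjoint $C^{1,1}$ Jordan curves. Let $\nu$ be the outward unit normal, and let $k$ be the curvature of $bG$, signed so as to be positive for a disc. The total geodesic curvature of a boundary curve $\Gamma$ of $G$ is

$$\tau(\Gamma)=\int_\Gamma\left(k+\frac{\partial\varphi}{\partial\nu}\right)ds.$$

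**Theorem 2.5.** *Suppose that $D$ is smoothly bounded, that $\varphi$ is real and $C^\infty$ near $\overline D$, and that $\theta>0$. Suppose that every domain $G\subset D$ bounded by finitely many disjoint $C^{1,1}$ Jordan curves has at least one boundary curve $\Gamma$ with $\tau(\Gamma)\ge\theta$. Then*

$$\left(\int_{bD}e^\varphi\,ds\right)^2\ge2\theta\iint_De^{2\varphi}\,dA.$$

The classical arguments of this type, such as those of Fiala [8] and Huber [10], bound the total curvature of the whole boundary by means of the Gauss–Bonnet theorem. That quantity can be very negative when there are many holes. We take from Kleiner [13] the idea of examining the curvature of a minimizing region, but we use only one of its boundary curves.

The case $p=2$ of (1.1) is conformally invariant when $f$ is regarded as a half-order differential $f\sqrt{dz}$. It therefore makes sense on any finite Riemann surface with a spin structure. Our last theorem shows that it is peculiar to the plane.

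**Theorem 2.6.** *Let $\Sigma$ be a compact connected oriented surface with nonempty boundary, equipped with a spin structure. The following conditions are equivalent.*

1. *There is a constant $C$ such that $\iint_\Sigma|\psi|^4\le C\left(\int_{b\Sigma}|\psi|^2\right)^2$ for every complex structure on $\Sigma$ and every holomorphic half-order differential $\psi$ that is smooth up to the boundary.*
2. *Condition 1 holds with $C=1/(4\pi)$.*
3. *The genus of $\Sigma$ is zero, and the spin structure is induced by an embedding in the plane.*

The implication $3\Rightarrow2$ is Saitoh's theorem.

## 3. Preliminaries

Let $\varphi$ be a real $C^\infty$ function of compact support in the plane. For a bounded measurable set $E$, write $|E|$ for its Lebesgue measure, and put

$$\mathcal A(E)=\iint_Ee^{2\varphi}\,dA,\qquad \mathcal L(E)=\sup\left\{\iint_E\operatorname{div}X\,dA:\ X\in C_0^\infty(\mathbb R^2,\mathbb R^2),\ |X|\le e^\varphi\right\}.$$

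The quantity $\mathcal L(E)$ is finite exactly when $E$ has finite perimeter. It is then the integral of $e^\varphi$ with respect to the perimeter measure $P(E;\cdot)$. In particular, $\mathcal L(E)=\int_{bE}e^\varphi ds$ when $E$ has $C^1$ boundary.

We shall use three standard facts (see [17, Chapter 12]). The functional $\mathcal L$ is lower semicontinuous under $L^1$ convergence. A sequence of subsets of a fixed disc with bounded perimeters has an $L^1$ convergent subsequence. Finally,

$$\mathcal L(E\cap F)+\mathcal L(E\cup F)\le\mathcal L(E)+\mathcal L(F).\tag{3.1}$$

We also need the planar case of Tamanini's regularity theorem [21, 22].

**Theorem 3.1 (Tamanini).** *Let $E\subset\mathbb R^2$ be a bounded set of finite perimeter. Suppose that there are constants $C$ and $r_0>0$ such that*

$$P(E;B)\le P(F;B)+Cr^2\tag{3.2}$$

*whenever $B$ is an open disc of radius $r<r_0$ and the symmetric difference $E\triangle F$ is relatively compact in $B$. Then $E$ agrees, up to a null set, with an open set that near each of its boundary points is the region on one side of a $C^1$ graph.*

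The boundary of such an open set is a compact $C^1$ curve. Hence it is a finite union of disjoint Jordan curves.

The Poincaré density is real analytic and satisfies $\Delta\log\rho=4\rho^2$. It decreases as the domain increases, and the densities of the members of an exhaustion converge to $\rho$ uniformly on compact sets. If $\Omega$ is smoothly bounded, comparison with the complements of exterior tangent discs shows that

$$\rho(z)\ge c/\operatorname{dist}(z,b\Omega)\tag{3.3}$$

for some $c>0$. In particular, $\mu(\Omega)=\infty$ for such a domain. Bloch's theorem, applied to the universal covering map, yields an absolute constant $b>0$ such that

$$\rho\ge b/\delta\quad\text{if }\Omega\text{ contains no disc of radius greater than }\delta.\tag{3.4}$$

## 4. Proof of Theorem 2.5

After multiplying $\varphi$ by a cutoff function, we may assume that it is $C^\infty$ with compact support in the plane. Suppose that the conclusion is false. Then there is a number $c$ with

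$$0<c<\sqrt{2\theta},\qquad\mathcal L(D)<c\sqrt{\mathcal A(D)}.$$

By the facts recalled in §3, the functional

$$J(E)=\mathcal L(E)-c\sqrt{\mathcal A(E)}$$

attains its minimum among measurable subsets of $D$. Let $E$ be a minimizer. Since $J(E)\le J(D)<0$, we have $\mathcal A(E)>0$. In what follows, $C$ denotes constants that depend only on $D$, $\varphi$, $c$ and $E$.

We first remove the constraint $E\subset D$. We claim that there is a constant $\Lambda$ such that

$$\mathcal L(E)\le\mathcal L(F)+\Lambda|E\triangle F|\tag{4.1}$$

for every bounded set $F$ of finite perimeter.

To see this, choose a smooth vector field $X$ of compact support such that $|X|\le e^\varphi$ everywhere and $X$ equals $e^\varphi$ times the outward normal on $bD$. Then

$$\mathcal L(D)=\iint_{F\cup D}\operatorname{div}X\,dA-\iint_{F\setminus D}\operatorname{div}X\,dA\le\mathcal L(F\cup D)+C|F\setminus D|.$$

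Together with (3.1), this gives $\mathcal L(F\cap D)\le\mathcal L(F)+C|F\setminus D|$. On the other hand, $J(E)\le J(F\cap D)$, and $\sqrt x-\sqrt y\le(x-y)_+/\sqrt x$ for $x>0$ and $y\ge0$. Hence

$$\mathcal L(E)\le\mathcal L(F\cap D)+C|E\setminus F|.$$

Since $F\setminus D\subset F\setminus E$, the last two inequalities prove (4.1).

Next we verify (3.2). Let $B$ be a disc of radius $r<1$. Taking $F=E\setminus B$ in (4.1) gives $P(E;B)\le Cr$ for almost every $r$, and hence for every $r$ by monotonicity. Now let $E\triangle F$ be relatively compact in $B$. The maximum and minimum of $e^\varphi$ on $B$ have ratio at most $1+Cr$, so (4.1) gives

$$P(E;B)\le(1+Cr)P(F;B)+Cr^2.$$

If $P(F;B)\le P(E;B)$, then $P(F;B)\le Cr$ and (3.2) follows. In the opposite case (3.2) is trivial.

By Theorem 3.1, we may now assume that $E$ is open and is bounded by finitely many disjoint $C^1$ Jordan curves. Its closure lies in $\overline D$, and so $E\subset D$.

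We now estimate the curvature of $bE$. Near a boundary point, choose Cartesian coordinates in which $E$ is given by $y<h(x)$ with $h\in C^1$, and put $W=\sqrt{1+(h')^2}$. Given a smooth function $\eta$ supported in a small interval, let $E_t$ be the set obtained by replacing $h$ by $h+t\eta$. Then

$$\frac d{dt}\Big|_{t=0}\mathcal L(E_t)=\int\left(\frac{e^\varphi h'}{W}\,\eta'+e^\varphi\varphi_yW\eta\right)dx,\tag{4.2}$$

where $\varphi$ and its derivatives are evaluated at $(x,h(x))$. By (4.1), used with both signs of $t$, the absolute value of (4.2) is at most $\Lambda\int|\eta|\,dx$. Thus $e^\varphi h'/W$ has a bounded distributional derivative. It follows that $h'$ is locally Lipschitz, and so $bE$ is of class $C^{1,1}$.

We may therefore integrate by parts in (4.2). Since $k=-h''/W^3$ and $\nu=(-h',1)/W$, we obtain

$$\frac d{dt}\Big|_{t=0}J(E_t)=\int e^\varphi\left(k+\frac{\partial\varphi}{\partial\nu}-He^\varphi\right)\eta\,dx,\qquad H=\frac{c}{2\sqrt{\mathcal A(E)}}.$$

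If $\eta\ge0$ and $t<0$, then $E_t\subset E\subset D$, and so $J(E_t)\ge J(E)$. The derivative above is thus nonpositive for all $\eta\ge0$. Consequently,

$$k+\frac{\partial\varphi}{\partial\nu}\le He^\varphi\quad\text{almost everywhere on }bE.\tag{4.3}$$

This includes the points where $bE$ touches $bD$, because we have moved the boundary only inward.

Let $G$ be a component of $E$. By hypothesis, one of its boundary curves $\Gamma$ has $\tau(\Gamma)\ge\theta$. Integrate (4.3) over $\Gamma$ alone, and use $J(E)<0$, to get

$$\theta\le\tau(\Gamma)\le H\int_\Gamma e^\varphi\,ds\le\frac{c\,\mathcal L(E)}{2\sqrt{\mathcal A(E)}}<\frac{c^2}2<\theta.$$

This contradiction proves the theorem. ∎

## 5. Proof of Carleman's inequality

The hypothesis of Theorem 2.5 is supplied by the argument principle.

**Lemma 5.1.** *Let $G$ be a bounded domain whose boundary consists of finitely many disjoint $C^{1,1}$ Jordan curves. Let $f$ be holomorphic near $\overline G$ with no zeroes on $bG$, and let $\varphi=p\log|f|$ with $p>1$. Then some boundary curve $\Gamma$ of $G$ has $\tau(\Gamma)\ge2\pi\kappa$.*

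*Proof.* Let $\Gamma_0$ be the outer boundary curve, and let $\Gamma_1,\dots,\Gamma_n$ be the inner ones, if any. Orient them so that $G$ lies on the left. Let $2\pi w_j$ be the increase of $\arg f$ along $\Gamma_j$.

By the Cauchy–Riemann equations, the integral of $\partial\varphi/\partial\nu$ over $\Gamma_j$ is $2\pi pw_j$. The integral of $k$ is $2\pi$ over $\Gamma_0$ and $-2\pi$ over each inner curve. Hence

$$\tau(\Gamma_0)=2\pi(pw_0+1),\qquad\tau(\Gamma_j)=2\pi(pw_j-1)\quad(j\ge1).$$

The $w_j$ are integers. Their sum is the number of zeroes of $f$ in $G$, and so it is nonnegative. If $w_0\ge0$, then $\tau(\Gamma_0)\ge2\pi$. If $w_0<0$, then $w_j\ge1$ for some $j\ge1$, and $\tau(\Gamma_j)\ge2\pi(p-1)$. ∎

**Lemma 5.2.** *If $p>1$, $D$ is smoothly bounded, and $f$ is holomorphic near $\overline D$, then*

$$4\pi\kappa\iint_D|f|^{2p}\,dA\le\left(\int_{bD}|f|^p\,ds\right)^2.\tag{5.1}$$

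*Proof.* If $f$ has no zeroes in $\overline D$, this is Theorem 2.5 with $\varphi=p\log|f|$ and $\theta=2\pi\kappa$, by Lemma 5.1.

If $f$ has no zeroes on $bD$, remove from $D$ closed discs of radius $\epsilon$ about its finitely many zeroes. Apply the first case and let $\epsilon\to0$.

In general, $f(bD)$ has zero area. Apply the second case to $f-\zeta$, where $\zeta\notin f(bD)$, and let $\zeta\to0$. ∎

Inequality (2.1) follows by applying Lemma 5.2 to the members of an exhaustion and using monotone convergence. The remaining assertions of Theorem 2.1 are proved in §7.

We remark that (5.1) is strict if $p\ge2$, $D$ is multiply connected, and $f$ has no zeroes on $bD$. Indeed, let $\Gamma$ be the curve given by Lemma 5.1, and move it inward with normal speed $|f|^{-p}$. Write $\mathcal L$ and $\mathcal A$ for the length and area of the moving domain in the metric $|f|^p|dz|$. The initial derivative of $\mathcal L^2-4\pi\mathcal A$ is

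$$-2\mathcal L\,\tau(\Gamma)+4\pi\int_\Gamma|f|^p\,ds.$$

This is negative, because $\tau(\Gamma)\ge2\pi$ and $\Gamma$ is not the whole boundary. Since $\mathcal L^2-4\pi\mathcal A$ remains nonnegative by Lemma 5.2, it must have been positive at the start.

## 6. Proofs of Theorems 2.2 and 2.3

We follow the level set method of Nicola and Tilli [18] and Kulikov [14]; see also [15]. In place of the hyperbolic isoperimetric inequality used there, we use Lemma 5.2. The resulting differential inequality is integrated in the manner of Bandle's proof of Bol's inequality [1].

*Proof of Theorem 2.2.* We may assume that $f\not\equiv0$ and that

$$M=\iint_\Omega|f|^{2p}\,dA$$

is finite. Suppose first that $\Omega$ is smoothly bounded and that $f$ is holomorphic near $\overline\Omega$. Put

$$u=|f|^p/\rho,$$

so that $u^2d\mu=|f|^{2p}dA$. By (3.3), $u$ tends to zero at $b\Omega$. Away from the zeroes of $f$, it is real analytic and satisfies

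$$\Delta\log u=-4\rho^2.\tag{6.1}$$

In particular, $u$ is not constant, and its level sets have zero area.

Let $T=\max u$. For $0<t\le T$, define

$$D_t=\{u>t\},\qquad a(t)=\mu(D_t),\qquad m(t)=\iint_{D_t}|f|^{2p}\,dA.$$

The functions $a$ and $m$ are continuous and nonincreasing. They are positive for $t<T$ and vanish at $T$. As $t\to0$, we have $a(t)\to\infty$ and $m(t)\to M$. Their Stieltjes measures satisfy $dm=t^2\,da$.

By Sard's theorem, the regular values of $u$ form an open set of full measure in $(0,T)$. Let $t$ be one of them. Then $D_t$ is a finite union of smoothly bounded domains whose closures are disjoint, lie in $\Omega$, and contain no zeroes of $f$. The coarea formula gives

$$-a'(t)=\int_{bD_t}\frac{\rho^2}{|\nabla u|}\,ds.$$

Green's theorem and (6.1) give

$$\int_{bD_t}|\nabla u|\,ds=-t\iint_{D_t}\Delta\log u\,dA=4t\,a(t).$$

Since $p\ge2$, we have $\kappa=1$. Apply Lemma 5.2 to each component of $D_t$, and recall that $|f|^p=t\rho$ on $bD_t$. The Cauchy–Schwarz inequality then yields

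$$4\pi m(t)\le\left(\int_{bD_t}|f|^p\,ds\right)^2=t^2\left(\int_{bD_t}\rho\,ds\right)^2\le-4t^3a(t)a'(t).\tag{6.2}$$

Now consider

$$Q(t)=a(t)+\frac{a(t)^2}\pi-\frac{m(t)}{t^2}.$$

The singular part of $da$ is nonpositive, so $da\le a'(t)\,dt$. Using $dm=t^2da$ and (6.2), we find that

$$dQ=\frac{2a}\pi\,da+\frac{2m}{t^3}\,dt\le\frac2{\pi t^3}\left(t^3aa'+\pi m\right)dt\le0.$$

Since $Q(T)=0$, it follows that $Q\ge0$. In other words,

$$\frac{t^2}m\ge\frac\pi{a(\pi+a)}\qquad(0<t<T).$$

Because $da\le0$, this implies that

$$d\log\frac{m(\pi+a)}a=\left(\frac{t^2}m-\frac\pi{a(\pi+a)}\right)da\le0.$$

Thus $m(\pi+a)/a$ is a nonincreasing function of $t$. Its limit as $t\to0$ is $M$, and so

$$m(t)\le\frac{a(t)}{\pi+a(t)}\,M.\tag{6.3}$$

Given $E$, choose $t$ so that $a(t)=\mu(E)$. We have $u>t$ on $D_t\setminus E$ and $u\le t$ on $E\setminus D_t$, and these two sets have the same $\mu$-measure. Hence $\iint_Eu^2d\mu\le m(t)$, and (2.2) follows from (6.3).

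For a general $\Omega$, let $E$ first be compact. Apply the case just proved to the members of an exhaustion. Their Poincaré densities converge to $\rho$ uniformly on $E$, and so (2.2) holds in the limit. An arbitrary measurable $E$ is handled by approximating it from within by compact sets. ∎

*Proof of (2.3).* The second inequality is Theorem 2.1. To prove the first, we may assume that $\alpha>2$ and that $M<\infty$. Let $u$ be as above, and put

$$v(x)=\frac{\pi M}{(\pi+x)^2},\qquad\text{so that}\qquad\int_0^xv=\frac{Mx}{\pi+x}.$$

For $s>0$, the set $E=\{u^2>s\}$ has $\mu(E)\le M/s$. Theorem 2.2 gives

$$\iint_\Omega(u^2-s)_+\,d\mu=\iint_Eu^2\,d\mu-s\mu(E)\le\int_0^{\mu(E)}(v-s)\,dx\le\int_0^\infty(v-s)_+\,dx.$$

For $\beta>1$ and $y\ge0$, we have

$$y^\beta=\beta(\beta-1)\int_0^\infty(y-s)_+s^{\beta-2}\,ds.$$

Take $\beta=\alpha/2$, and integrate the previous inequality against $\beta(\beta-1)s^{\beta-2}ds$. The result is

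$$\iint_\Omega u^\alpha\,d\mu\le\int_0^\infty v^{\alpha/2}\,dx=\frac\pi{\alpha-1}\left(\frac M\pi\right)^{\alpha/2}.$$

Since $u^\alpha d\mu=|f|^{p\alpha}\rho^{2-\alpha}dA$, this is the first inequality in (2.3). ∎

*Proof of Corollary 2.4.* Let $f(z)=S(z,a)$, so that $\int_{b\Omega}|f|^2ds=S(a,a)$. By (2.3) with $p=2$, the holomorphic function $F=f^\alpha$ satisfies $\|F\|_\alpha^2\le(S(a,a)/2\pi)^\alpha$. Hence

$$K_\alpha(a,a)\ge\frac{|F(a)|^2}{\|F\|_\alpha^2}\ge(2\pi S(a,a))^\alpha.\qquad∎$$

## 7. Sharpness of the constants

We now complete the proofs of Theorems 2.1 and 2.3.

Suppose that $p\ge2$ and that $\Omega$ is smoothly bounded. Let $\Omega_0$ be the interior of its outer boundary curve, and let $g$ map $\Omega_0$ conformally onto the unit disc. For $0<r<1$, put

$$g_r=\frac{g-r}{1-rg},\qquad f_r=(g_r')^{1/p}.$$

The root exists because $\Omega_0$ is simply connected, and $f_r$ is continuous on $\overline{\Omega_0}$. As $r\to1$, the maps $g_r$ tend to $-1$ uniformly on compact subsets of $\Omega_0$. The inner boundary curves therefore contribute nothing in the limit, and

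$$\int_{b\Omega}|f_r|^p\,ds\to2\pi.$$

Moreover, any given compact subset of the disc lies in $g_r(\Omega)$ for $r$ near $1$. Thus the Poincaré density $\rho_r(w)$ of $g_r(\Omega)$ tends to $1/(1-|w|^2)$. By conformal invariance and Fatou's lemma,

$$\liminf_{r\to1}\iint_\Omega|f_r|^{p\alpha}\rho^{2-\alpha}\,dA=\liminf_{r\to1}\iint_{g_r(\Omega)}\rho_r^{2-\alpha}\,dA\ge\frac\pi{\alpha-1}.$$

Hence all three members of (2.3) tend to $1$. This proves the sharpness of (2.3), and of (2.1) for $p\ge2$.

Suppose next that $1<p<2$, and take $f=1/z$ on the annulus $1<|z|<R$. Then

$$\iint_\Omega|f|^{2p}\,dA=\frac{\pi(1-R^{2-2p})}{p-1},\qquad\int_{b\Omega}|f|^p\,ds=2\pi(1+R^{1-p}).$$

The first quantity divided by the square of the second tends to $1/(4\pi(p-1))$ as $R\to\infty$. When $p=1$, the two quantities are $2\pi\log R$ and $4\pi$, and the ratio is unbounded.

For $0<p<1$, choose an integer $N$ with $Np>1$, and let $f=1/(z^N-1)$. Let $\Omega$ be the disc $|z|<R$ with closed discs of radius $\epsilon$ removed about the $N$-th roots of unity. The boundary integral of $|f|^p$ is $O(R^{1-Np}+\epsilon^{1-p})$. It tends to zero as $R\to\infty$ and $\epsilon\to0$, while the area integral increases. So there is no constant in this case either.

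Finally, let $1<\alpha<2$ and $f=1$. Given $\delta>0$, choose a finite subset of the open unit disc that comes within $\delta$ of each point of that disc. Remove tiny disjoint closed discs about these points, with total perimeter and total area both less than $1$. The remaining domain $\Omega$ has boundary length less than $2\pi+1$, and it contains no disc of radius greater than $\delta$. By (3.4),

$$\iint_\Omega\rho^{2-\alpha}\,dA\ge(\pi-1)(b/\delta)^{2-\alpha}.$$

The right side tends to infinity as $\delta\to0$. This proves the last assertion of Theorem 2.3.

## 8. Finite Riemann surfaces

We now prove Theorem 2.6. A spin structure is a square root of the canonical bundle, and a half-order differential is a section of it.

Let $\gamma$ be a smooth simple closed curve in $\Sigma$, and let $\psi$ be a continuous nonvanishing section along $\gamma$. The argument of $\psi^2(\gamma')$ increases by $2\pi n$ along $\gamma$, and the parity of $n$ does not depend on $\psi$. Put $q(\gamma)=n+1$ modulo $2$. By a theorem of Johnson [12], $q$ defines a function on $H_1(\Sigma;\mathbb Z/2)$ that satisfies

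$$q(x+y)=q(x)+q(y)+x\cdot y,\tag{8.1}$$

where $x\cdot y$ is the intersection number, and this function determines the spin structure.

For a plane domain with the spin structure of $\sqrt{dz}$, we always have $n=\pm1$, and so $q\equiv0$. Conversely, if $q\equiv0$, then (8.1) shows that the genus is zero. Thus condition 3 is equivalent to $q\equiv0$.

When condition 3 holds, every complex structure makes $\Sigma$ conformally equivalent to the closure of a smoothly bounded plane domain, and then $\psi=f\sqrt{dz}$ with $f$ single valued. Condition 2 is therefore Theorem 2.1 with $p=2$. Since condition 2 obviously implies condition 1, it remains to show that condition 1 fails when $q\not\equiv0$.

In that case there is a simple closed curve $\gamma$ with $q(\gamma)=1$ such that every component of $\Sigma\setminus\gamma$ meets $b\Sigma$. If the genus is zero, then $q$ is linear, and a curve parallel to some boundary component will do. If the genus is positive, take classes $x$ and $y$ of simple closed curves that cross once. The classes $x$, $y$ and $x+y$ are represented by nonseparating simple closed curves, and by (8.1) one of them has $q=1$.

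The surface $\Sigma$ is obtained from an annular neighborhood of $\gamma$ by attaching finitely many bands along disjoint boundary arcs. A basis of $H_1(\Sigma;\mathbb Z/2)$ consists of $\gamma$ together with one simple closed curve for each band. That curve runs once over its band and otherwise stays in the annulus.

Realize the annulus as the flat cylinder

$$\{0\le\operatorname{Im}z\le T\}/(z\sim z+1).$$

Realize each band as a thin strip along an immersed plane arc with vertical ends, and attach it by translations. After rounding the corners, we obtain a complex structure on $\Sigma$ for which $dz$ is a nonvanishing holomorphic differential.

The square root $\psi=\sqrt{dz}$ defines a spin structure. Its form takes the value $1$ on $\gamma$, because $n=0$ for a horizontal circle. Adding a curl to one of the immersed arcs changes the value of the form on the corresponding basis curve, and on no other. We can therefore arrange that this spin structure is the given one.

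Keep the bands fixed, and let $T\to\infty$. The boundary length $\int_{b\Sigma}|\psi|^2$ stays constant, while the area $\iint_\Sigma|\psi|^4$ tends to infinity. Hence condition 1 fails, and Theorem 2.6 is proved. ∎

Two questions are not answered here. We have not found the best constants in Theorems 2.2 and 2.3 when $1<p<2$. We have also proved strict inequality in (1.1) on multiply connected domains only for functions that are holomorphic and nonvanishing near the boundary.
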